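\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\def\C{\mathbb C}
\def\PP{\mathbb P^1}
\title[Yokoyama's operations for arbitrary Okubo systems]
{Yokoyama's operations for arbitrary Okubo systems and the role of
the Euler transformation}
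\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We generalize Yokoyama's extension and restriction to Okubo systems with
arbitrary irregular singularities and prove that, together with a single
Euler transformation, they are equivalent to Katz's operations.
For an irreducible Fuchsian system we determine the Euler transformations
that can be dispensed with. All of them can if and only if the system is rigid.
We also reduce every rigid system, ramified or not, to rank one, and
determine when extensions and restrictions alone suffice for this.
\end{abstract}
\maketitle

\section{Introduction}
Katz \cite{Kz} reduces irreducible rigid local systems to rank one by two
operations, which Dettweiler and Reiter \cite{DR} express by matrices.
We consider these operations for a \textsl{system}
\begin{equation}\label{eq:sys}
 \frac{du}{dx}=B(x)u,\qquad B\in\End(V)\otimes\C(x),
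\end{equation}
with arbitrary poles. Its \textsl{rank} is $\dim V>0$.
Systems conjugate by a constant isomorphism are identified.
We call $B$ \textsl{irreducible} if it preserves no subspace of $V$ other
than $0$ and $V$ (this is linear irreducibility in \cite{O1}), and
\textsl{Fuchsian} if $B\,dx$ has only simple poles on $\PP$.

By \textsl{Katz's operations} we mean the \textsl{additions}
$M_a(B)=B+a$ with $a\in\C(x)$, the changes of variable $B\mapsto\phi_*B$
which transport the form $B\,dx$ by a M\"obius transformation $\phi$, and
the \textsl{middle convolutions} $mc_\lambda$ recalled in \S\ref{sec:mc}.
A finite sequence of these operations is a \textsl{chain}.
Its \textsl{weight} is the sum of the parameters $\lambda$ of its middle
convolutions. A chain is \textsl{Fuchsian} if all the systems in it are.

A \textsl{pair} $X=(T,A)$ of endomorphisms of a vector space $W\ne0$,
taken up to simultaneous conjugation, defines the system
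\begin{equation}\label{eq:ONF}
 (x-T)\frac{du}{dx}=Au
\end{equation}
of Okubo normal form (ONF).
The pair is \textsl{irreducible} if $T$ and $A$ have no common invariant
subspace other than $0$ and $W$, \textsl{invertible} if $A$ is invertible,
and \textsl{Fuchsian} if $T$ is diagonalizable.
When $A\ne0$, the system \eqref{eq:ONF} is irreducible exactly when $X$ is
irreducible and invertible.
The \textsl{Euler transformation} is $X\mapsto X+\epsilon:=(T,A+\epsilon)$.

For a Fuchsian pair, Yokoyama \cite{Yo} defines an \textsl{extension}.
It adds a new eigenspace to $T$ and replaces $A$ by
\begin{equation}\label{eq:Yo}
 \begin{pmatrix}A&1\\-(A-\rho_1)(A-\rho_2)&\rho_1+\rho_2-A\end{pmatrix}
 \quad\text{on}\quad W\oplus\IM(A-\rho_1)(A-\rho_2).
\end{equation}
With this operation and its inverse, the \textsl{restriction}, he reduces
rigid systems of ONF with generic exponents to rank one.
Oshima \cite[Theorem~5.5]{O1} proves that irreducible Fuchsian systems of
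ONF joined by a Fuchsian chain are also joined by extensions, restrictions
and generic Euler transformations. There an Euler transformation is
inserted between each extension and the next restriction.
At this price he removes the genericity from Yokoyama's theorem
\cite[Theorem~6.1]{O1}.

Kawakami \cite{Kw} and Yamakawa \cite{Ya} define the middle convolution
of irregular systems by means of non-diagonalizable $T$.
Yamakawa reduces a rigid system to rank one under the assumption that it
has an unramified normal form at every pole, and Hiroe \cite{Hi} solves
the Deligne--Simpson problem for such normal forms.
Arinkin \cite{Ar} treats ramified singularities by adding the Fourier
transform to Katz's algorithm. His theorem concerns irreducible
connections up to meromorphic gauge equivalence. An irreducible system
in our sense may be reducible as a connection, and we allow only constant
gauge transformations.

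In this paper we define extensions and restrictions for an arbitrary $T$
and prove the following.

{\rm i)} Two irreducible invertible pairs $X$ and $X'$ define systems
joined by a chain of weight $\tau$ if and only if $X+\tau$ and $X'$ are
joined by extensions and restrictions (cf.~Theorem~\ref{thm:eq}).
So one Euler transformation always suffices.
In the Fuchsian case we need only Yokoyama's own operations, and all the
intermediate systems can be kept irreducible (cf.~Theorem~\ref{thm:eqF}).

{\rm ii)} For an irreducible Fuchsian system of ONF, let $\Gamma(X)$ be
the set of $\epsilon$ such that $X+\epsilon$ is obtained from $X$ by
Yokoyama's operations. According to the index of rigidity,
\begin{equation}\label{eq:tri}
 \Gamma(X)=\begin{cases}
  \C&(\idx=2),\\
  \text{an explicit finitely generated group}&(\idx=0),\\
  \{0\}&(\idx<0)
 \end{cases}
\end{equation}
(cf.~Theorem~\ref{thm:Gamma}).
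Thus the remaining Euler transformation can always be removed for a rigid
Fuchsian system, and this fails for every other irreducible Fuchsian system.
For non-diagonalizable $T$ the latter assertion is false
(cf.~Example~\ref{ex:counter}).

{\rm iii)} Every rigid system \eqref{eq:sys}, with no assumption on its
poles, is reduced to rank one by Katz's operations and the Laplace
transformation (cf.~Theorem~\ref{thm:red}).
An irreducible system of ONF is reduced to rank one by extensions and
restrictions alone if and only if it is rigid and unramified
(cf.~Theorem~\ref{thm:Ored}).

The plan of the reduction in iii) is Arinkin's. We replace his use of the
formal decomposition by an estimate of minors, and we control the Laplace
transformation through the spectral curve.
The rationality of this curve (Theorem~\ref{thm:curve}) is a counterpart of
the result of Rains \cite{Ra} that rigid sheaves with one-dimensional
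support on a Poisson surface come from $(-2)$-curves. We give a direct
proof which assumes nothing on the characteristic polynomial.
The proof of ii) uses the root system of Crawley-Boevey \cite{CB}.

\section{Middle convolution and Laplace transformation}\label{sec:mc}
Let $\mathbb K=\bigcup_e\C((z^{1/e}))$ and let $\mathbb O$ be its valuation
ring. We write $o(a)$ for the order of the pole of $a\in\mathbb K$, so that
$o(z^{-s})=s$ and $o(0)=-\infty$.
For $M\in M(n,\mathbb K)$ let $d(M)$ be the largest value of $o$ on the
minors of $M$, the empty minor $1$ included.
It is unchanged by multiplication by $GL(n,\mathbb O)$ on either side, and
it equals $\sum_i\max\{k_i,0\}$ if the Smith form of $M$ is
$\diag(z^{-k_1},\dots,z^{-k_n})$. Here $k_i=-\infty$ stands for a zero entry.
If the entries of $M$ lie in $\C((z^{1/e}))$, then
\begin{equation}\label{eq:length}
 e\cdot d(M)=\dim_\C(\mathcal V+M\mathcal V)/\mathcal V,\qquad
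 \mathcal V=\C[[z^{1/e}]]^n .
\end{equation}
For a system $B$ and $c\in\PP$ write $B\,dx=B_c\,dz$, with $z=x-c$ or
$z=1/x$. The number $d_c(B):=d(B_c)$ does not depend on the local
coordinate. The \textsl{McMillan degree} of the matrix function $B$ is
\begin{equation}\label{eq:deg}
 \deg B=\sum_{c\ne\infty}d(B_c)+d(z^2B_\infty).
\end{equation}

We recall Kalman's realization theory (cf.~\cite[Chapter~6]{Ka}).
If $B(\infty)$ is finite, there is a \textsl{realization}
\begin{equation}\label{eq:real}
 B=B(\infty)+Q(x-T)^{-1}P,\qquad T\in\End(W),\ \ P:V\to W,\ \ Q:W\to V.
\end{equation}
Put
\begin{equation}\label{eq:W01}
 W_1=\sum_{j\ge0}T^jPV,\qquad W_0=W_1\cap\bigcap_{j\ge0}\ker QT^j.
\end{equation}
The realization is \textsl{minimal} if $W_1=W$ and $W_0=0$.
Any realization induces a minimal one on $W_1/W_0$.
A minimal realization is unique up to isomorphism, it has $\dim W=\deg B$,
and the minimal polynomial of its $T$ is the least common denominator
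of the entries of $B$.

Let $\mathcal S$ be the set of irreducible systems $B\ne0$ with $B(\infty)=0$.
For $B\in\mathcal S$ and $\rho\in\C$ take the minimal realization and put
\[
 O_\rho(B):=(T,PQ+\rho).
\]
For an irreducible pair $X=(T,A)$ with $A\ne\rho$, write $A-\rho=PQ$ with
$P$ injective and $Q$ surjective, and put
\[
 \pi_\rho(X):=Q(x-T)^{-1}P.
\]
If $X$ is invertible, $\pi_0(X)$ is the system \eqref{eq:ONF}.
The next lemma is essentially contained in \cite{Kw} and \cite{Ya}.

\begin{lem}\label{lem:bij}
In the minimal realization of $B\in\mathcal S$, the map $P$ is injective
and $Q$ is surjective. The map $O_\rho$ is a bijection of $\mathcal S$ onto
the set of irreducible pairs with $A\ne\rho$, and $\pi_\rho$ is its inverse.
Fuchsian systems correspond to Fuchsian pairs.
\end{lem}
\begin{proof}
The first claim holds because $\ker P$ and $\IM Q$ are $B$-invariant and
$B\ne0$. Let $W'\ne0$ be invariant under $T$ and $PQ$.
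Then $QW'$ is $B$-invariant, and it is non-zero by minimality.
Hence $QW'=V$, so $W'\supset PV$ and $W'=W$.

Conversely let $X$ be irreducible with $A-\rho=PQ\ne0$.
A $T$-invariant subspace which contains $\IM P$ or is contained in $\ker Q$
is $A$-invariant. So the realization of $\pi_\rho(X)$ is minimal and
$\pi_\rho(X)\ne0$. If $V'\ne0$ is invariant under $\pi_\rho(X)$, then
$\sum_jT^jPV'$ is invariant under $T$ and $A$ and equals $W$.
Thus $V=QW\subset V'$.
The last claim follows from the description of the minimal polynomial of $T$.
\end{proof}

The \textsl{middle convolution} of $B\in\mathcal S$ is
$mc_\lambda(B):=\pi_0(O_\lambda(B))\in\mathcal S$.
It is defined unless $B=-\lambda/(x-t)$ is of rank one, and it agrees with
that of \cite{DR} for Fuchsian systems (cf.~\cite[\S1]{Ya}).
Lemma~\ref{lem:bij} gives
\begin{equation}\label{eq:mcO}
 O_\rho\circ mc_\lambda=O_{\rho+\lambda},\qquad
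 \pi_{\rho'}=mc_{\rho-\rho'}\circ\pi_\rho .
\end{equation}
In particular a chain can be reversed, and its weight then changes sign.

We also need the Laplace transform of a system which may be unbounded at
$\infty$. A \textsl{presentation} of $B$ is an equation
\begin{equation}\label{eq:pres}
 G_0\frac{dv}{dx}-G_1v=(xF_0-F_1)w\qquad(G_i:V\to U,\ \ F_i:W\to U)
\end{equation}
such that $(G_0,xF_0-F_1):V\oplus W\to U$ is bijective for generic $x$ and
the elimination of $w$ gives $dv/dx=Bv$.
Identify $U$ with $V\oplus W$ by this map at a generic point $x_0$ and write
$G_1=\binom DP$, $F_0=-\binom QT$.
Then $B=D+Q(\zeta-T)^{-1}P$ with $\zeta=1/(x-x_0)$.
So presentations correspond to realizations in the variable $\zeta$, and up
to isomorphism there is exactly one with $\dim W=\deg B$.

\begin{defn}
In the presentation with $\dim W=\deg B$, replace $(x,\frac d{dx})$ by
$(-\frac d{dx},x)$. This gives
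\begin{equation}\label{eq:Lap}
 F_0\frac{dw}{dx}+F_1w=-(xG_0-G_1)v.
\end{equation}
If this is a presentation of a system on $W$, that system is the
\textsl{Laplace transform} $L(B)$.
\end{defn}

When $B(\infty)$ is finite, $L(B)$ is the Harnad dual of \cite{Ya} up to sign.
For example, $B\in\mathcal S$ is presented by $dv/dx=Qw$, $Pv=(x-T)w$, so
$L(B)=-T-PQ/x$. The latter has degree $\dim V$, so \eqref{eq:Lap} is its
minimal presentation and $L(L(B))=\iota_*B$, where $\iota(x)=-x$.
Applying this to $mc_\lambda(B)$ as well, we get
\begin{equation}\label{eq:mcL}
 mc_\lambda=\iota_*\circ L\circ M_{-\lambda/x}\circ L .
\end{equation}

\section{Extending and restricting operations}
Let $X=(T,A)$ be an irreducible pair on $W$. We choose the following data:
numbers $\rho_1,\rho_2$ with $A\ne\rho_1$; a M\"obius transformation $\phi$
which is finite at $\infty$ and at the eigenvalues of $T$; and, for some
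$k\ge0$, a matrix $S\in M(k,\C)$, a column $p$ and a row $q$ of length $k$.
Put $t=\phi(\infty)$, $V=\IM(A-\rho_1)\subset W$ and
$\tilde W=W\oplus V\oplus(\C^k\otimes V)$. Define
\begin{equation}\label{eq:ext}
\begin{gathered}
 \tilde T=\diag\bigl(\phi(T),\,t,\,S\otimes1\bigr),\qquad
 \tilde A=\rho_1+\tilde P\tilde Q,\\
 \tilde P=\begin{pmatrix}1\\ \rho_2-A\\ p\otimes1\end{pmatrix}:V\to\tilde W,
 \qquad
 \tilde Q=\begin{pmatrix}A-\rho_1&1&q\otimes1\end{pmatrix}:\tilde W\to V.
\end{gathered}
\end{equation}
The subspaces $\tilde W_0\subset\tilde W_1$ attached to
$(\tilde T,\tilde P,\tilde Q)$ by \eqref{eq:W01} are invariant under
$\tilde T$ and $\tilde A$.

\begin{defn}
If $\tilde W_1\ne\tilde W_0$, the pair $\hat X$ induced by
$(\tilde T,\tilde A)$ on $\tilde W_1/\tilde W_0$ is an \textsl{extension}
of $X$, and $X$ is a \textsl{restriction} of $\hat X$.
When $k=0$ we write $\hat X=E_{\rho_1,\rho_2}(X)$, suppressing $\phi$.
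The extensions with $k=0$ and their inverses are called
\textsl{Yokoyama's operations}.
\end{defn}

\begin{thm}[Extending operation]\label{thm:ext}
The extension $\hat X$ is irreducible and
\begin{equation}\label{eq:extK}
 \hat X=O_{\rho_1}\bigl(\phi_*\pi_{\rho_1}(X)+a\bigr),\qquad
 a=\frac{\rho_2-\rho_1}{x-t}+q(x-S)^{-1}p .
\end{equation}
It exists whenever $\phi_*\pi_{\rho_1}(X)+a\ne0$, and every $a\in\C(x)$
with $a(\infty)=0$ is of this form.
If $k=0$, it always exists and consists of $\diag(\phi(T),t)$ and the
matrix \eqref{eq:Yo}.
\end{thm}
\begin{proof}
Let $P:V\to W$ be the inclusion and $Q=A-\rho_1:W\to V$.
With $e=\phi^{-1}(\infty)$ we have
$\phi^{-1}(x)-T=(e-T)(x-\phi(T))/(x-t)$.
Its logarithmic derivative gives
\[
 \phi_*\pi_{\rho_1}(X)=Q(x-\phi(T))^{-1}P-\frac{QP}{x-t}.
\]
Hence $\tilde Q(x-\tilde T)^{-1}\tilde P=\phi_*\pi_{\rho_1}(X)+a$.
The minimal realization of this system lives on $\tilde W_1/\tilde W_0$,
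so Lemma~\ref{lem:bij} gives \eqref{eq:extK} and the irreducibility.
The claim on $a$ is \eqref{eq:real} in rank one.
Let $k=0$. Since $t$ is not an eigenvalue of $\phi(T)$ and
$\C[\phi(T)]=\C[T]$, we have $\tilde W_1=W\oplus(A-\rho_2)V$ and
$\tilde W_0=0$. Multiplying out $\tilde A$ gives \eqref{eq:Yo}.
\end{proof}

\begin{rem}\label{rem:ext}
{\rm i) } If $A\ne\rho_1$ and $A\ne\rho_2$, then
$E_{\rho_1,\rho_2}(X)=E_{\rho_2,\rho_1}(X)$.
The matrix \eqref{eq:Yo} is annihilated by $(y-\rho_1)(y-\rho_2)$, so it is
invertible if $\rho_1\rho_2\ne0$.

{\rm ii) } In \cite{Yo} and \cite{O1} the old eigenvalues of $T$ keep their
names. We move them by $\phi$, so that \eqref{eq:extK} is an identity of
differential equations. For Fuchsian pairs, forgetting the positions of the
singular points gives the operations of \cite{O1}.
\end{rem}

\section{Equivalence of algorithms}
We write $X\sim X'$ if two irreducible pairs are joined by extensions and
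restrictions. For Fuchsian pairs we write $X\approx X'$ if Yokoyama's
operations suffice. Both relations are preserved when the same number is
added to $A$ and $A'$.

\begin{thm}\label{thm:eq}
Let $B,B'\in\mathcal S$ and $\rho,\rho'\in\C$. Then
$O_\rho(B)\sim O_{\rho'}(B')$ if and only if there is a chain of weight
$\rho-\rho'$ from $B$ to $B'$.

In particular, for irreducible invertible pairs $X$ and $X'$, there is a
chain of weight $\tau$ from the system of $X$ to that of $X'$ if and only
if $X+\tau\sim X'$.
\end{thm}
\begin{proof}
By \eqref{eq:extK} an extension gives a chain of weight $0$ from
$\pi_{\rho_1}(X)$ to $\pi_{\rho_1}(\hat X)$.
We join these chains by the second formula of \eqref{eq:mcO}.
The weights then add up to $\rho-\rho'$.

Conversely, cut a given chain at its middle convolutions.
By the first formula of \eqref{eq:mcO} it is enough to show
$O_\rho(B)\sim O_\rho(B')$ for all $\rho$ when $B'=\psi_*B+b$ with a M\"obius
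transformation $\psi$ and $b\in\C(x)$.
For a generic $\phi$ the system $\phi_*B'=(\phi\psi)_*B+\phi_*b$ lies in
$\mathcal S$ and $\phi_*b$ vanishes at $\infty$.
By Theorem~\ref{thm:ext}, $O_\rho(\phi_*B')$ is an extension of both pairs.
\end{proof}

In the Fuchsian case we want $k=0$, and we want to avoid pairs which are
not invertible. The Euler transformations in \cite{O1} serve this second
purpose. We use detours instead.

\begin{lem}\label{lem:walk}
Let $B$ and $B'=\psi_*B+b$ be Fuchsian systems in $\mathcal S$.
Then $O_\rho(B)$ and $O_\rho(B')$ are joined by extensions
$E_{\rho,\rho_2}$ with $\rho_2\ne0$ and their inverses.
If $\rho\ne0$, all the intermediate pairs can be taken invertible.
\end{lem}
\begin{proof}
A Fuchsian member of $\mathcal S$ is an irreducible logarithmic form
$\omega\ne0$ on $\PP$ together with a coordinate. We denote it by
$(\omega,c)$, where $c$ is the pole of the coordinate.
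Let $\eta(c,c')$ be the scalar logarithmic form with residues $1$ at $c$
and $-1$ at $c'$ and no other pole.
If $e\ne c$ is not a pole of $\omega$, then by \eqref{eq:extK} the extension
$E_{\rho,\rho+\mu}$ takes $O_\rho(\omega,c)$ to
$O_\rho(\omega+\mu\eta(c,e),e)$, for any choice of the two coordinates.
The residue of $Q(x-T)^{-1}P\,dx$ at $\infty$ is $-QP$. Hence for $\rho\ne0$
\begin{equation}\label{eq:inv}
 O_\rho(\omega,c)\text{ is invertible}\iff
 \rho\text{ is not an eigenvalue of }\Res_c\omega .
\end{equation}

The given systems are $(\omega,c)$ and $(\omega+\eta,c')$ with $\eta$ scalar.
Take a finite set $\Sigma$ of at least two points containing $c$, $c'$ and
the poles of $\omega$ and $\eta$, and take $e\notin\Sigma$.
Choose a sequence $c=c_0,c_1,\dots,c_r=c'$ in $\Sigma$ with $c_{i-1}\ne c_i$
such that, for each $i\ge1$, one of $\{c_0,\dots,c_{i-1}\}$ and
$\{c_i,\dots,c_r\}$ is all of $\Sigma$. Running twice through $\Sigma$
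achieves this. Consider the solutions $(\mu_1,\dots,\mu_r)$ of
\[
 \sum_{i=1}^r\mu_i\eta(c_{i-1},c_i)=\eta,\qquad\text{and put}\quad
 \omega_i=\omega+\sum_{j\le i}\mu_j\eta(c_{j-1},c_j).
\]
A part of the sequence which visits all of $\Sigma$ produces every scalar
logarithmic form with poles in $\Sigma$.
So the solutions form a non-empty affine space on which, for each $i$,
either $(\mu_1,\dots,\mu_i)$ or $(\mu_i,\dots,\mu_r)$ takes arbitrary values.
Therefore every $\mu_i$, and the scalar $\Res_{c_i}(\omega_i-\omega)$ for
every $0<i<r$, is a non-constant function on this space.

Take a generic solution. Then $\omega_i\ne0$ and $\mu_i\ne0,-\rho$.
The pairs $O_\rho(\omega_{i-1},c_{i-1})$ and $O_\rho(\omega_i,c_i)$ have the
common extension
\[
 O_\rho\bigl(\omega_{i-1}+\mu_i\eta(c_{i-1},e),e\bigr)
 =O_\rho\bigl(\omega_i+\mu_i\eta(c_i,e),e\bigr)
\]
with $\rho_2=\rho+\mu_i$. The last claim follows from \eqref{eq:inv}.
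\end{proof}

\begin{thm}\label{thm:eqF}
{\rm i) } Let $B,B'\in\mathcal S$ be Fuchsian. Then
$O_\rho(B)\approx O_{\rho'}(B')$ if and only if there is a Fuchsian chain
of weight $\rho-\rho'$ from $B$ to $B'$.

{\rm ii) } If $X\approx X'$ and both are invertible, they are joined by
Yokoyama's operations with $\rho_1\rho_2\ne0$ through invertible pairs,
that is, through irreducible systems of ONF.

{\rm iii) } If the systems of two irreducible invertible Fuchsian pairs are
joined by a Fuchsian chain, they are joined through irreducible systems of
ONF by Yokoyama's operations and at most one Euler transformation.
\end{thm}
\begin{proof}
The proof of Theorem~\ref{thm:eq}, with Lemma~\ref{lem:walk} as its last
step, gives i).

Call two invertible pairs \textsl{strictly equivalent} if they are joined as
in ii). For any irreducible Fuchsian pair $X$ and any $\rho\ne0$ with
$A\ne\rho$, let $[X]_\rho$ be the set of invertible Fuchsian pairs of the
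form $O_\rho(\psi_*\pi_\rho(X)+b)$.
By Lemma~\ref{lem:walk} its members are strictly equivalent.
By Remark~\ref{rem:ext} i), $E_{\rho,\rho'}(X)$ lies in
$[X]_\rho\cap[X]_{\rho'}$. Hence all these sets lie in one strict class
$\langle X\rangle$, which contains $X$ if $X$ is invertible.

It remains to show $\langle X\rangle=\langle\hat X\rangle$ for
$\hat X=E_{\rho_1,\rho_2}(X)$. By Lemma~\ref{lem:walk} we may assume
$\rho_2\ne0$. If $A\ne\rho_2$, then $\hat X=E_{\rho_2,\rho_1}(X)$ and so
$[\hat X]_{\rho_2}=[X]_{\rho_2}$.
If $A=\rho_2$, both pairs have rank one and differ by a translation of $T$,
so $[\hat X]_\rho=[X]_\rho$ for every $\rho\ne0,\rho_2$. This proves ii).

For iii) let $\tau$ be the weight of the chain from $X$ to $X'$, and let
$\hat X=E_{\rho_1,\rho_2}(X)$ with generic $\rho_1,\rho_2$.
Then $\hat X$ and $\hat X+\tau$ are invertible, and
$\hat X+\tau\approx X+\tau\approx X'$ by i). Now apply ii).
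\end{proof}

For non-diagonalizable $T$ we do not claim that the intermediate pairs in
Theorem~\ref{thm:eq} can be taken invertible.

\section{Spectral curves of rigid systems}
For a system $B$ of rank $n$, the \textsl{index of rigidity} is
\begin{equation}\label{eq:idx}
 \idx B:=2n^2-\sum_{c\in\PP}d_c(\ad B),
\end{equation}
and $B$ is \textsl{rigid} if it is irreducible and $\idx B=2$.
By \eqref{eq:length}, $d_c(\ad B)$ is the dimension of the orbit of the
principal part of $B_c$ under $GL(n,\C[[z]])$.
So \eqref{eq:idx} is Katz's index when $B$ is Fuchsian. For irreducible $B$,
the number $2-\idx B$ is the dimension of the naive moduli space of \cite{Ya}.
Additions and M\"obius transformations preserve the index, and every system
of rank one is rigid.

The first lemma is an analogue of Scott's inequality \cite{Sc}.

\begin{lem}\label{lem:Scott}
Let $B$ and $B'$ be non-isomorphic irreducible systems on $V$ and $V'$,
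of ranks $n$ and $n'$. Let $H$ be the system $Y\mapsto BY-YB'$ on
$\Hom(V',V)$. Then $\sum_cd_c(H)\ge2nn'$.
\end{lem}
\begin{proof}
We may assume that $H\,dx$ has no pole at $\infty$. The minimal realization
$H=Q(x-T)^{-1}P$ then has $QP=0$ and $\dim W=\sum_cd_c(H)$.
An element of $\ker P$ is a homomorphism from $B'$ to $B$.
Through the trace pairing, a linear form vanishing on $\IM Q$ is a
homomorphism from $B$ to $B'$.
So $P$ is injective and $Q$ is surjective, and $QP=0$ gives $\dim W\ge2nn'$.
\end{proof}

\begin{lem}\label{lem:tri}
If $M\in M(n,\mathbb K)$ has the eigenvalues $a_1,\dots,a_n$, then
$d(\ad M)\ge\sum_id(M-a_i)$.
\end{lem}
\begin{proof}
Intersecting a complete invariant flag with $\mathbb O^n$, we triangularize
${}^tM$ by an element of $GL(n,\mathbb O)$.
Then $\ad M=M\otimes1-1\otimes{}^tM$ becomes block triangular with the
diagonal blocks $M-a_i$. A product of minors, one from each of these blocks,
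is a minor of the whole matrix.
\end{proof}

Let $f,g$ be rational functions on a smooth connected projective curve $C$,
with $f$ non-constant. Let $\mathcal L$ be a line bundle with
$H^0(C,\mathcal L)=H^1(C,\mathcal L)=0$.
Then $f_*\mathcal L=V'\otimes\mathcal O(-1)$ with $\dim V'=\deg f$, and the
multiplication by $g$ defines a system $B_{\mathcal L}(f,g)$ on $V'$.
If $f$ and $g$ generate $\C(C)$, its characteristic polynomial is irreducible
over $\C(x)$, so the system is irreducible. For $c\in\PP$ put
\begin{equation}\label{eq:Rc}
 R_c=\prod_{f(p)=c}\hat{\mathcal O}_{C,p}\simeq\prod_{f(p)=c}\C[[z^{1/e_p}]].
\end{equation}
Both $V'[[z]]$ and its dual over $\C[[z]]$ are torsion free of rank one over
each factor, hence isomorphic to $R_c$. Under these isomorphisms the system
and its transpose act by $g$.
For $C=\PP$ the only choice is $\mathcal L=\mathcal O(-1)$, and we write $B(f,g)$.

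\begin{thm}\label{thm:curve}
Every rigid system equals $B(f,g)$ for some rational functions $f(s)$ and
$g(s)$ with $\C(f,g)=\C(s)$.
\end{thm}
\begin{proof}
Let $B$ be rigid of rank $n$. By Lemma~\ref{lem:tri} we have
$\sum_c\sum_ad(B_c-a)<2n^2$, where $a$ runs over the eigenvalues of $B_c$.
Group them according to the irreducible factors of $\det(y-B)$ over $\C(x)$,
counted with multiplicity. Some factor $\Phi$, of degree $n'$, satisfies
\begin{equation}\label{eq:factor}
 \sum_c\ \sum_{\Phi(x,y)=0}d\Bigl(B_c-y\frac{dx}{dz}\Bigr)<2nn',
\end{equation}
the inner sum being over the roots $y\in\mathbb K$ at $c$.
Let $C$ be the curve with function field $\C(x)[y]/(\Phi)$, let $f=x$ and
$g=y$, and put $B'=B_{\mathcal L}(f,g)$ for any $\mathcal L$ as above.

By \eqref{eq:Rc}, $\Hom(V',V)[[z]]\simeq\bigoplus_pV[[z^{1/e_p}]]$.
On the summand of $p$ the matrix $H_c$ of Lemma~\ref{lem:Scott} acts as
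$B_c-g\,dx/dz$. The point $p$ accounts for $e_p$ conjugate roots of $\Phi$.
So \eqref{eq:length} shows that the left side of \eqref{eq:factor} is
$\sum_cd_c(H)$. Lemma~\ref{lem:Scott} now gives $B\simeq B_{\mathcal L}(f,g)$.

This holds for every $\mathcal L$. An isomorphism
$f_*\mathcal L\simeq f_*\mathcal L'$ commuting with $g$ is linear over
$\C(C)$, and hence comes from an isomorphism $\mathcal L\simeq\mathcal L'$.
Thus $C$ has only one line bundle without cohomology.
In positive genus these bundles form the complement of the theta divisor,
which is infinite. Therefore $C\simeq\PP$.
\end{proof}

\begin{prop}\label{prop:Lap}
Let $f,g\in\C(s)$ be non-constant. Then $L(B(f,g))$ exists and equals
$B(g,-f)$, and the two systems have the same index of rigidity.
\end{prop}
\begin{proof}
Write $f=f_1/f_0$ and $g=g_1/g_0$ as quotients of coprime binary forms of
degrees $n$ and $m$. Let $V$, $W$ and $U$ be the spaces of binary forms of
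degrees $n-1$, $m-1$ and $n+m-1$. By definition $B=B(f,g)$ satisfies
$g_0Bv\equiv g_1v$ modulo $xf_0-f_1$ for $v\in V$.
The resultant of $g_0$ and $xf_0-f_1$ is not zero, so
\[
 g_0\frac{dv}{dx}-g_1v=(xf_0-f_1)w
\]
is a presentation of $B$. By \eqref{eq:length} and \eqref{eq:Rc}, $\deg B$
is the number $m=\dim W$ of poles of $g$.
Now \eqref{eq:Lap} is the corresponding presentation of $B(g,-f)$.

To compute the index, consider on $\PP_s\times\PP_t$ the forms
\[
\begin{gathered}
 \Phi_f=f_1(s)f_0(t)-f_0(s)f_1(t),\qquad
 \Phi_g=g_1(s)g_0(t)-g_0(s)g_1(t),\\
 \Theta=f_0(s)f_0(t)g_0(s)g_0(t).
\end{gathered}
\]
The curve $Z=\{\Phi_f=0\}$ is the fibre product of $f$ with itself.
It contains no horizontal or vertical line, so $\Theta$ is not a zero
divisor on it. By \eqref{eq:Rc}, $\End(V)[[z]]$ is isomorphic to
$R_c\otimes_{\C[[z]]}R_c$, the completion of $\mathcal O_Z$ over $c$, and
$\ad B_c$ acts on it by $(g(s)-g(t))\,dx/dz$.

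Locally this function is a unit times $\Phi_g/\Theta$.
Indeed, for $c\ne\infty$ the form $f_0(s)f_0(t)$ does not vanish.
For $c=\infty$ we have $dx/dz=-f(s)f(t)$, and $f_1(s)f_1(t)$ does not vanish.
Hence $\sum_cd_c(\ad B)$ is the length of
$(\Phi_g,\Theta)\mathcal O_Z/\Theta\mathcal O_Z$.
By B\'ezout's theorem $\mathcal O_Z/\Theta\mathcal O_Z$ has length $2n(n+m)$.
Therefore
\[
 \idx B(f,g)=\operatorname{length}
 \bigl(\mathcal O_{\PP\times\PP}/(\Phi_f,\Phi_g,\Theta)\bigr)-2nm,
\]
which is unchanged when $(f,g)$ is replaced by $(g,-f)$.
\end{proof}

For $a\in\mathbb K$ let $[a]\in\C((z))$ be the sum of its terms with
integral exponents, and put $\kappa(a)=o(a-[a])$.
This is $-\infty$ or a non-integral rational number.
It is the minimum of $o(a-b)$ over $b\in\C((z))$, so it depends only on
the form $a\,dz$ and not on the coordinate.

\begin{defn}
A system $B$ is \textsl{unramified} if $\kappa(a)<1$ for every $c\in\PP$
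and every eigenvalue $a$ of $B_c$.
\end{defn}

Fuchsian systems and systems of rank one are unramified.
No normal form is required in this definition.

\begin{cor}\label{cor:inv}
Katz's operations and $L$ preserve rigidity. On non-constant rigid systems
$L$ is defined and $L\circ L=\iota_*$.
Katz's operations preserve the class of rigid unramified systems.
\end{cor}
\begin{proof}
The first two claims follow from Theorem~\ref{thm:curve},
Proposition~\ref{prop:Lap} and \eqref{eq:mcL}. These also give
$mc_\lambda(B(f,g))=B(\tilde f,g)$ with $\tilde f=f+\lambda/g$.

In the last claim only $mc_\lambda$ needs an argument.
The system $B(f,g)$ is unramified if and only if, near each point $p$, the
form $g\,df$ is the pull-back by $f$ of a meromorphic form, up to a form with
at most a simple pole.
If $g\,df$ has at most a simple pole at $p$, so does
$g\,d\tilde f=g\,df-\lambda\,dg/g$.
Otherwise $c=f(p)$ is finite, because $B(\infty)=0$. With $z=f-c$ we have
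$g=b(z)+O(z^{-1})$ for a Laurent polynomial $b$ with a pole of order $k\ge2$.
Then $\tilde z=\tilde f-c=z+O(z^k)$, so $b(\tilde z)=b(z)+O(z^{-1})$ and
$g=b(\tilde z)+O(\tilde z^{-1})$.
\end{proof}

\section{Reduction process}
\begin{lem}\label{lem:local}
Let $M\in M(n,\C((z)))$ and $a\in\mathbb K$ satisfy $d(M-a)<2n$. Then
\[
 d(M-a)\ge\begin{cases}
  d(M-[a])&\text{if }\kappa(a)<1,\\
  n+d\bigl(z^2(M-[a])\bigr)&\text{if }\kappa(a)>1.
 \end{cases}
\]
\end{lem}
\begin{proof}
We may assume $[a]=0$. Put $\kappa=\kappa(a)=o(a)$.
Let $D=\diag(z^{-k_1},\dots,z^{-k_n})$ be the Smith form of $M$, with
$k_1\ge\dots\ge k_n$ in $\mathbb Z\cup\{-\infty\}$.
Then $d(M-a)=d(D-aU)$ for some $U\in GL(n,\C[[z]])$.
If $\kappa<1$, the principal minor of $D-aU$ on the indices with $k_i\ge1$
has a pole of order $d(M)$.

Let $\kappa>1$, $r=\#\{i\,;\,k_i>\kappa\}$ and $m=\max\{n-2r,0\}$.
Since $\kappa\notin\mathbb Z$, we have $k_i<\kappa$ for $i>r$.
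Deleting the first $r$ rows and columns of $U(0)$ leaves a matrix of rank at
least $m$. Choose in it an invertible submatrix $U'$ of size $m$, and take
the submatrix of $D-aU$ formed by the first $r$ rows and columns and those
of $U'$. Divide its $i$-th row by $z^{-k_i}$ for $i\le r$ and its other rows
by $a$. Modulo the maximal ideal of $\mathbb O$ the result is
$\left(\begin{smallmatrix}I_r&0\\ *&-U'\end{smallmatrix}\right)$. Hence
\[
 d(M-a)\ge k_1+\dots+k_r+m\kappa\ge n+\sum_{i\le r}(k_i-2).
\]
If $\kappa>3$, the middle term is at least $4r+2m\ge2n$, contrary to the
assumption. So $1<\kappa<3$. Then $k_i\ge2$ for $i\le r$ and $k_i\le2$ for
$i>r$, and the last sum equals $d(z^2M)$.
\end{proof}

\begin{thm}\label{thm:red}
{\rm i) } A system is rigid if and only if it is connected to a system of
rank one by Katz's operations and Laplace transformations.
The reduction can be chosen so that every middle convolution and every
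Laplace transformation in it lowers the rank.

{\rm ii) } Katz's operations alone suffice if and only if the system is
rigid and unramified. For a rigid Fuchsian system the chain can be
taken Fuchsian.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:inv}, every system obtained from rank one has the
stated properties, and the operations are reversible on rigid systems.
So it is enough to lower the rank of a rigid system $B$ of rank $n\ge2$.
At each pole $c$ of $B\,dx$, Lemma~\ref{lem:tri} gives an eigenvalue $a_c$
of $B_c$ with $n\,d(B_c-a_c)\le d_c(\ad B)$. Put $a_c=0$ at the other points.
Then
\begin{equation}\label{eq:sum}
 \sum_cd(B_c-a_c)<2n .
\end{equation}
By Lemma~\ref{lem:local} at most one point has $\kappa(a_c)>1$.

Suppose there is no such point. We may assume that $B\,dx$ has no pole at
$\infty$. Let $b\in\C(x)$ be the sum of the principal parts of the $[a_c]$,
and put $\lambda=\lim_{x\to\infty}xb(x)$. Then $B-b\in\mathcal S$.
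Its minimal realization has $QP=-\lambda$, and $\dim W<2n$ by
\eqref{eq:sum} and Lemma~\ref{lem:local}.
The map $PQ+\lambda$ annihilates the $n$-dimensional space $\IM P$.
So $mc_\lambda(B-b)$ has rank at most $\dim W-n<n$.

Suppose there is such a point, and move it to $\infty$.
Choose $b\in\C(x)$ with the principal part of $[a_c]$ at each finite $c$,
and with a polynomial part such that $z^2(b_\infty-[a_\infty])\in\C[[z]]$.
By \eqref{eq:deg}, Lemma~\ref{lem:local} and \eqref{eq:sum}, the rank of
$L(B-b)$ is
\[
 \deg(B-b)\le\sum_cd(B_c-a_c)-n<n .
\]

If $B$ is unramified, the first case occurs and the new system is again
rigid and unramified. If $B$ is Fuchsian, so are $b$ and $mc_\lambda(B-b)$.
\end{proof}

\begin{thm}\label{thm:Ored}
Let $X=(T,A)$ be an irreducible invertible pair, with $T$ arbitrary.
Then $X$ is connected to a pair of rank one by extensions and restrictions,
with no Euler transformation, if and only if the system \eqref{eq:ONF} is
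rigid and unramified. In this case $X+\epsilon\sim X$ for all $\epsilon\in\C$.

If $X$ is Fuchsian and rigid, then $X+\epsilon\approx X$ for all $\epsilon$,
and $X$ is reduced to rank one by Yokoyama's operations alone through
irreducible systems of ONF.
\end{thm}
\begin{proof}
For $\rho\ne\lambda$ we have
$(t,\lambda)=O_\rho\bigl((\lambda-\rho)/(x-t)\bigr)$.
So any two pairs of rank one are related by $\approx$, by
Lemma~\ref{lem:walk}. An addition takes any system of rank one to
$1/x\in\mathcal S$. By Theorem~\ref{thm:eq}, the pair
$X+\epsilon=O_\epsilon(\pi_0(X))$ is therefore connected to the pairs of rank
one if and only if some chain joins $\pi_0(X)$ to rank one.
This condition does not involve $\epsilon$, and Theorem~\ref{thm:red} ii)
decides it. In the Fuchsian case use Theorem~\ref{thm:eqF} i) and ii), with
the invertible pair $(0,1)$ as the target.
\end{proof}

\begin{exmp}
The Airy system
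$B(s^2,s)=\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$
has the Laplace transform $B(s,-s^2)=-x^2$, so it is rigid.
The eigenvalues of $B_\infty$ are $\pm z^{-5/2}$.
Hence the irreducible systems of ONF obtained from it by Katz's operations
are rigid, but they cannot be reduced to rank one by extensions,
restrictions and Euler transformations.
\end{exmp}

\section{Euler transformations of non-rigid systems}
Let $X$ be an irreducible invertible Fuchsian pair and put
\[
 \Gamma(X):=\{\epsilon\in\C\,;\,X+\epsilon\approx X\}.
\]
By Theorem~\ref{thm:eqF} i), this is the set of weights of the closed
Fuchsian chains starting at $\pi_0(X)$. It is a group, and any system joined
to $\pi_0(X)$ by a Fuchsian chain may serve as the starting point.

We recall the root system of \cite{CB}.
Let $B$ be an irreducible Fuchsian system of rank $n\ge2$ and put
$A_c=\Res_cB\,dx$. A \textsl{marking} consists of a finite set
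$\Sigma\subset\PP$ containing the poles, and of sequences
$\xi_{c,1},\dots,\xi_{c,l}$ $(c\in\Sigma)$ with $\prod_\nu(A_c-\xi_{c,\nu})=0$.
Form the star-shaped graph with centre $0$ and legs
$(c,1),\dots,(c,l-1)$. Let $e_i$ be its simple roots, with $(e_i,e_i)=2$,
and let $s_i$ be the reflections. Define $\alpha=\sum\alpha_ie_i$ and a
linear form $\theta$ on the root lattice by
\[
 \alpha_0=n,\quad\alpha_{c,\nu}=\rank\prod_{j\le\nu}(A_c-\xi_{c,j}),\quad
 \theta(e_0)=\sum_c\xi_{c,1},\quad\theta(e_{c,\nu})=\xi_{c,\nu+1}-\xi_{c,\nu}.
\]
Put $m_{c,\nu}=\alpha_{c,\nu-1}-\alpha_{c,\nu}$, where $\alpha_{c,0}=n$ and
$\alpha_{c,l}=0$. If $\xi_{c,\nu}$ is the $j$-th occurrence of a number
$\xi$ in its sequence, $m_{c,\nu}$ counts the Jordan blocks of $A_c$ with
eigenvalue $\xi$ and size at least $j$.
This gives $(\alpha,\alpha)=\idx B$ and $\theta(\alpha)=\sum\tr A_c=0$.

M\"obius transformations and Fuchsian additions with poles in $\Sigma$ carry
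a marking along without changing $(\alpha,\theta)$.
If $\theta(e_i)\ne0$, the following \textsl{move at $i$} changes
$(\alpha,\theta)$ to $(s_i\alpha,\theta\circ s_i)$.

{\rm a) } For $i=(c,\nu)$, exchange $\xi_{c,\nu}$ and $\xi_{c,\nu+1}$.

{\rm b) } For $i=0$, assume $\infty\in\Sigma$ and make $\xi_{c,1}=0$ for all
$c\ne\infty$ by an addition. Then apply $mc_\lambda$ with
$\lambda=\xi_{\infty,1}=\theta(e_0)$. The new sequences are
$(0,\xi_{c,2}+\lambda,\xi_{c,3}+\lambda,\dots)$ for $c\ne\infty$ and
$(-\lambda,\xi_{\infty,2}-\lambda,\xi_{\infty,3}-\lambda,\dots)$ at $\infty$.

Here b) is the known transformation of the Riemann scheme
(cf.~\cite{DR}, \cite{CB}, \cite[Theorem~2.2]{O1}).
If $\theta(e_i)=0$, we let the move do nothing.
To keep track of weights, join one more vertex $*$ to the centre, so that
$s_0e_*=e_*+e_0$ and $s_ie_*=e_*$ for the vertices $i$ of the legs.
Successive moves at $i_1,\dots,i_r$ form a chain of weight
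\begin{equation}\label{eq:weight}
 \sum_{j\,:\,i_j=0}\theta(s_{i_1}\cdots s_{i_{j-1}}e_0)=\theta(we_*-e_*),
 \qquad w=s_{i_1}\cdots s_{i_r}.
\end{equation}

A marked system is \textsl{basic} if $(\alpha,e_i)\le0$ for all $i$.
The next lemma is well known (cf.~\cite{CB}, \cite[\S6]{O1}).

\begin{lem}\label{lem:basic}
An irreducible Fuchsian system which is not rigid is joined to a basic one
by a Fuchsian chain. In particular its index is at most $0$.
\end{lem}
\begin{proof}
All the systems obtained from it by moves are non-rigid, so they have rank
at least $2$. Choose one with $\sum\alpha_i$ minimal.
Then $(\alpha,e_i)\le0$ whenever $\theta(e_i)\ne0$.
If $\theta(e_{c,\nu})=0$, then $(\alpha,e_{c,\nu})=m_{c,\nu+1}-m_{c,\nu}\le0$.
If $\theta(e_0)=0$, apply Lemma~\ref{lem:Scott} to the system of rank one
with residues $\xi_{c,1}$. It gives $(\alpha,e_0)=2n-\sum_c\alpha_{c,1}\le0$.
\end{proof}

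For a basic system let $K$ be the support of $\alpha$, which is connected,
and let $\Lambda_K$ be its root lattice.
Suppose $(\alpha,\alpha)=0$. Then $(\alpha,e_i)=0$ on $K$. So $K$ is of type
$\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and $\alpha$ is a
multiple of the minimal imaginary root $\delta$.
Irreducibility forces $\alpha=\delta$ by \cite[Theorem~1]{CB}, so that
$n=2,3,4$ or $6$. In this case $\theta$ is a linear form on the lattice
$\bar\Lambda=\Lambda_K/\mathbb Z\delta$ of type $D_4$, $E_6$, $E_7$ or $E_8$.
We extend it to the weight lattice $\bar\Lambda^\vee\supset\bar\Lambda$.

\begin{thm}\label{thm:Gamma}
Let $X$ be an irreducible invertible Fuchsian pair, and let $\idx X$ be the
index of the system \eqref{eq:ONF}. Then
\[
 \Gamma(X)=\begin{cases}
  \C&\text{if }\idx X=2,\\
  n\,\theta(\bar\Lambda^\vee)&\text{if }\idx X=0,\\
  \{0\}&\text{if }\idx X<0,
 \end{cases}
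\]
where $n$, $\theta$ and $\bar\Lambda$ belong to a basic system joined to
\eqref{eq:ONF} by a Fuchsian chain.
In particular Yokoyama's operations produce all the Euler transforms of $X$
if and only if \eqref{eq:ONF} is rigid.
\end{thm}
\begin{proof}
The rigid case is in Theorem~\ref{thm:Ored}. Otherwise let $B$ be a basic
system given by Lemma~\ref{lem:basic}, with data $(\alpha,\theta)$.

\textsl{Step 1. A closed chain gives a symmetry of $(\alpha,\theta)$.}
Take a closed Fuchsian chain at $B$ of weight $\tau$, and omit any $mc_0$.
We may add non-singular points to $\Sigma$, with sequences beginning with $0$,
and we may append numbers to the sequences. This only extends $\alpha$ by zeros.
Enlarge $\Sigma$ so that, as it is carried along the chain, it always contains
$\infty$ and the poles of the additions.
Before each $mc_\lambda$ we need $0$ in the sequences at the finite points
and $\lambda$ in the sequence at $\infty$. A number appended at the start is
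merely translated by the earlier steps, so we can arrange this for one
middle convolution after another. Moves a) bring these entries to the front,
and then $mc_\lambda$ is the move b).

At the end we have $B$ with another marking. Since the original $m_{c,\nu}$
decrease in $\nu$, each original sequence begins with the roots of the
minimal polynomial of $A_c$. By further moves a) we make each final sequence
begin with these roots in the same order.
Let $w$ be the product in \eqref{eq:weight} for all the moves used, each of
which has $\theta(e_i)\ne0$ at its stage. The final data
$(w^{-1}\alpha,\theta\circ w)$ then agree with the original data on the
support, up to a permutation $\sigma$ of the legs. Thus $h=w\sigma$ satisfies
\begin{equation}\label{eq:h}
 h\alpha=\alpha,\qquad\theta\circ h=\theta\ \text{ on }\Lambda_K,\qquad
 \tau=\theta(he_*-e_*).
\end{equation}
Both $\alpha$ and $w^{-1}\alpha=\sigma\alpha$ lie in the closed negative
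chamber. By \cite[Proposition~3.12]{Kc} they are equal, and $w$ is a product
of reflections $s_i$ with $(\alpha,e_i)=0$.
Such a vertex $i$ outside $K$ is not adjacent to $K$, so $s_i$ acts trivially
on $\Lambda_K\oplus\mathbb Ze_*$.
Put $J=\{i\in K\,;\,(\alpha,e_i)=0\}$. On $\Lambda_K\oplus\mathbb Ze_*$ the
map $h$ therefore belongs to the group $G$ generated by the $s_i$ $(i\in J)$
and the permutations of the legs of $K$ which fix $\alpha$.
On the stabilizer of $\theta|_{\Lambda_K}$ in $G$, the map
$h\mapsto\theta(he_*-e_*)$ is a homomorphism to $\C$.

\textsl{Step 2. Negative index.}
Here $J\ne K$. Let $J'$ be a connected component of $J$ and let $\alpha'$ be
the part of $\alpha$ supported on $J'$. Then $(\alpha',e_i)\ge0$ for $i\in J'$,
with strict inequality at a vertex adjacent to $K\setminus J'$.
So $J'$ is of finite type by \cite[Theorem~4.3]{Kc}, as is also noted in
\cite[\S2.4]{O2}. Hence $G$ is finite and $\tau=0$.

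\textsl{Step 3. Index zero, the inclusion $\subset$.}
Now $J=K$, and $G$ is the affine Weyl group extended by $\Aut(K)$.
It is the semidirect product of a finite group $G_0$ and the group of
translations $t_\beta$ $(\beta\in\bar\Lambda^\vee)$, which act on $\Lambda_K$
by $t_\beta v=v-(v,\beta)\delta$ (cf.~\cite[\S6.5]{Kc}).
They fix $\theta$, because $\theta(\delta)=0$.
Since $t_\beta$ is an isometry and $(e_*,\delta)=-n$, we have
$t_\beta e_*-e_*\equiv-n\beta$ modulo $\delta$. Hence
\begin{equation}\label{eq:transl}
 \theta(t_\beta e_*-e_*)=-n\,\theta(\beta).
\end{equation}
Write the element $h$ of \eqref{eq:h} as $t_\beta h_0$ with $h_0\in G_0$.
Then $h_0$ fixes $\theta$ and has finite order, so $\tau=-n\,\theta(\beta)$.

\textsl{Step 4. Index zero, the inclusion $\supset$.}
Write $t_\beta=w\sigma$ with $w$ in the Weyl group of $K$ and
$\sigma\in\Aut(K)$. For the four types, $\Aut(K)$ is
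$\mathfrak S_4$, $\mathfrak S_3$, $\mathfrak S_2$, $1$, and $\sigma$ lies in
the subgroup $\bar\Lambda^\vee/\bar\Lambda$, which is the Klein four-group,
$\mathfrak A_3$, $\mathfrak S_2$, $1$. So a M\"obius transformation induces
$\sigma$ on the points belonging to the legs of $K$.
The moves of $w$ followed by this transformation preserve $\alpha=\delta$ and
$\theta|_{\Lambda_K}$, and they form a chain of weight \eqref{eq:transl}.
We show that its result is $B$ up to an addition.

We use the following theorem (cf.~\cite{Kr}, \cite{CS}, \cite[\S8]{CBH}).
The affine quiver varieties of $K$ with dimension vector $\delta$ form a flat
family $\mathfrak M$ over $\mathfrak h=\{\theta\,;\,\theta(\delta)=0\}$, with
reduced and irreducible total space. Its scheme-theoretic fibre over $0$ is
the Kleinian singularity $\C^2/\Pi$, with its grading and symplectic form,
where $\Pi\subset SL(2,\C)$ is the finite group of type $K$.
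By \cite{CB} the irreducible marked systems with $\alpha=\delta$ give a dense
subset of $\mathfrak M$, which contains the fibres over generic $\theta$.

The coordinate ring $\mathcal R$ of $\mathfrak M$ is generated over
$\C[\mathfrak h]$ by traces of cycles \cite{LP}. The relations on the legs
reduce these to traces of words in the matrices $N_c=A_c-\xi_{c,1}$.
We give $N_c$ and $\theta$ degree $1$, so that the coordinates of $\C^2$ have
degree $1/2$. Let $\mathfrak m\subset\C[\mathfrak h]$ be the ideal of $0$.

A move a) changes $N_c$ only if $\nu=1$, and then by the scalar
$-\theta(e_{c,1})$. For b) we first arrange, by a M\"obius transformation,
that $\infty$ belongs to no leg of $K$. Then $N_c=Q_cP_c$, where $P_c$ and
$Q_c$ are the blocks of $P$ and $Q$ for the eigenspaces of $T$, whose
dimensions are fixed by $\delta$. The move adds $\theta(e_0)$ to $P_cQ_c$ and
leaves $P_cQ_{c'}$ unchanged for $c\ne c'$, and
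\[
 \tr(N_{c_1}\cdots N_{c_r})=\tr\bigl((P_{c_1}Q_{c_2})\cdots(P_{c_r}Q_{c_1})\bigr).
\]
Hence each move is induced by a graded automorphism of $\mathcal R$ which is
the identity modulo $\mathfrak m\mathcal R$.

The group $\Aut(K)$ acts on $\C^2/\Pi$ by graded symplectic automorphisms.
These lift to $\C^2$, so the action is a homomorphism to
$N_{SL(2,\C)}(\Pi)/\Pi$, which is $\mathfrak S_3$, $\mathfrak S_2$, $1$, $1$
for the four types. Any such homomorphism is trivial on the subgroups listed
above. So our chain induces a graded $\C[\mathfrak h]$-algebra automorphism
$\gamma$ of $\mathcal R$ with $\gamma\equiv1$ modulo $\mathfrak m\mathcal R$.

Suppose $\gamma\equiv1$ modulo $\mathfrak m^k\mathcal R$ with $k\ge1$.
By flatness, $\gamma-1$ induces a derivation
\[
 \mathcal R/\mathfrak m\mathcal R\longrightarrow
 \mathfrak m^k\mathcal R/\mathfrak m^{k+1}\mathcal R
 =(\mathfrak m^k/\mathfrak m^{k+1})\otimes\mathcal R/\mathfrak m\mathcal R .
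\]
Its components are vector fields of degree $-k$ on $\C^2/\Pi$.
They lift to polynomial vector fields on $\C^2$, because $\Pi$ acts freely
outside the origin. A non-zero one has degree at least $-1/2$, so they vanish.
By induction $\gamma=1$.
The chain therefore preserves the traces of all words in the $N_c$.
Two irreducible tuples with the same traces are conjugate, so an addition
closes the chain.
\end{proof}

\begin{rem}
Steps 1--3 use only the residue matrices. So Theorem~\ref{thm:Gamma} remains
true if the singular points may be moved and renumbered freely, as in \cite{O1}.
\end{rem}

\begin{exmp}
Let the basic system have rank $2$ and four singular points, and let
$\theta_j$ be the difference of the eigenvalues of its $j$-th residue.
Then $\bar\Lambda^\vee$ consists of the elements $\frac12\sum k_je_{j,1}$
with $k_j\in\mathbb Z$ and $\sum k_j$ even. For the corresponding systems
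of ONF, such as those of spectral type $111,21,21,21$, we get
\[
 \Gamma(X)=\{k_1\theta_1+\dots+k_4\theta_4\,;\,
 k_j\in\mathbb Z,\ k_1+\dots+k_4\text{ even}\}.
\]
With five singular points the index is $-2$. So $X+\epsilon\approx X$ holds
only for $\epsilon=0$ when $X$ has the spectral type $211,31,31,31,31$.
\end{exmp}

\begin{exmp}\label{ex:counter}
The last assertion of Theorem~\ref{thm:Gamma} does not extend to arbitrary
$T$ and the relation $\sim$.
Let $D=\diag(1,2,3)$, let $R\in M(3,\C)$ have all its rows equal to $(1,-2,1)$,
and put $F=RD-DR$. Then $R^2=RDR=0$. The system
\[
 B=-\frac D{x^2}-\frac F{x^3}
  =-\frac1{x^2}\Bigl(1+\frac Rx\Bigr)D\Bigl(1+\frac Rx\Bigr)^{-1}
\]
is irreducible, since no off-diagonal entry of $F$ vanishes.
Its characteristic polynomial splits, so it is not rigid by
Theorem~\ref{thm:curve}. For $\lambda\ne0$ put
\[
 T=\frac1\lambda\begin{pmatrix}D&D-\lambda R\\-D-\lambda R&-D\end{pmatrix},
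 \qquad A=\begin{pmatrix}-\lambda I_3&0\\0&0\end{pmatrix}.
\]
Then $T^2=\frac1\lambda\left(\begin{smallmatrix}F&F\\-F&-F\end{smallmatrix}\right)$
and $T^3=0$. The diagonal blocks of $(x-T)^{-1}$ are
$-\frac1\lambda(B-\lambda/x)$ and $\frac1\lambda(B+\lambda/x)$.
These realizations are minimal, because $\det(B\pm\lambda/x)$ has a pole of
order $6$. Hence $(T,A)=O_0(B-\lambda/x)$ and
\[
 mc_\lambda(B-\lambda/x)=B+\lambda/x .
\]
So there are closed chains of every weight at $B$. By Theorem~\ref{thm:eq},
the pair $X=O_1(B)$ satisfies $X+\epsilon\sim X$ for all $\epsilon$, although
its system is irreducible and not rigid.
\end{exmp}

\end{document}
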